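\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Tilting preserves and reflects finite weak dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\add}{\operatorname{add}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\idim}{\operatorname{id}}
\newcommand{\Inj}{\operatorname{Inj}}
\renewcommand{\mod}{\operatorname{mod}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\pcoh}{\operatorname{pcoh}}
\newcommand{\pdim}{\operatorname{pd}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
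\newcommand{\iso}{\xrightarrow{\ \sim\ }}
\newcommand{\lto}{\longrightarrow}

\def\A{\mathcal A}
\def\D{\mathcal D}
\def\K{\mathcal K}
\def\W{\mathcal W}
\def\X{\mathcal X}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bfi{\mathbf i}
\def\Ga{\Gamma}
\def\La{\Lambda}
\def\Si{\Sigma}

\begin{document}

\begin{abstract}
An abelian category with a tilting object in its bounded derived category has finite global dimension if and only if the endomorphism ring of that object has finite weak dimension. We prove this with optimal bounds in both directions. We also extend the bounds of Keller and Krause for the global dimension of the ring beyond noetherian and Grothendieck categories, and we determine when their coherence assumption is needed.
\end{abstract}

\maketitle

\section*{Introduction}

A tilting object identifies a derived category with the derived category of a ring \cite{Ha,Ri}, and one wants to know which homological properties survive this identification. For two algebras, finiteness of the global dimension does; see \cite[III.3.4]{Ha} and \cite[12.5]{GR}. Keller and Krause \cite{KK} asked whether the endomorphism ring of a tilting object inherits finite global dimension from an arbitrary abelian category. They proved this for noetherian categories and for Grothendieck categories. We study the problem without restricting the category, and in the following form:

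\emph{How does the global dimension of an abelian category compare with the homological dimensions of the endomorphism ring of a tilting object, and which values occur?}

Let $\A\neq0$ be an abelian category and $T\neq0$ an object of $\bfD(\A)$ with $\Hom(T,\Si^iT)=0$ for $i\neq0$. Put $\La=\End(T)$. Modules are right modules. Throughout, we write
\begin{itemize}
\item $d$ for the global dimension of $\A$,
\item $w$ for the weak (global) dimension and $g$ for the global dimension of $\La$,
\item $t$ for the length of the smallest interval containing all $i$ with $H^iT\neq0$.
\end{itemize}
These numbers may be infinite. We also use
\begin{align*}
\pdim T&=\sup\{i\mid\Hom(T,\Si^iX)\neq0\text{ for some }X\in\A\},\\
\idim T&=\sup\{i\mid\Hom(X,\Si^iT)\neq0\text{ for some }X\in\A\}.
\end{align*}
Their sum does not change when $T$ is shifted.

As in \cite{KK}, there are \emph{two settings}. In the first, $\A$ is essentially small, and $T\in\bfD^b(\A)$ is \emph{tilting} if it generates $\bfD^b(\A)$ as a thick subcategory. For noetherian $\A$ of finite global dimension, \cite[Theorem~1]{KK} gives $g\le2d+t$, and an equivalence $\bfD^b(\A)\simeq\bfD^b(\mod\La)$ provided that $\La$ is right coherent.

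For $n\ge-1$, call $\A$ \emph{$\aleph_n$-noetherian} if every directed set of subobjects of an object has a cofinal subset of cardinality at most $\aleph_n$. Here `at most $\aleph_{-1}$' means finite, so $n=-1$ is the noetherian case. Let $\pcoh\La$ be the exact category of modules having a resolution by finitely generated projectives. It equals $\mod\La$ when $\La$ is right coherent.

\begin{thm}\label{th:bounded}
Let $\A$ be any essentially small abelian category and let $T\in\bfD^b(\A)$ be tilting. Then
\[\max(d,w)\ \le\ \pdim T+\idim T\ \le\ 2\min(d,w)+t.\]
In particular, $d$ is finite if and only if $w$ is finite, and in that case there is a triangle equivalence $\bfD^b(\A)\simeq\bfD^b(\pcoh\La)$. If $\A$ is $\aleph_n$-noetherian, then
\[g\ \le\ \pdim T+\idim T+n+1.\]
\end{thm}

For noetherian $\A$, the bound $2d+t$ is thus replaced by $\pdim T+\idim T$, which is also at most $2w+t$. The same bound for $g$ holds with no chain condition on $\A$ whenever $g=w$, for instance when $\A$ is Hom-finite over a field. For tilting modules over Artin algebras of finite global dimension, the bound $g\le\pdim T+\idim T$ is due to Gastaminza, Happel, Platzeck, Redondo and Unger \cite{GHPRU}. For $\A=\mod\La$ and $T=\La$, the last inequality of the theorem is Osofsky's \cite{Os}.

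In the second setting $\A$ is arbitrary, and $T\in\bfD(\A)$ is \emph{tilting} if some triangle equivalence $\bfD(\A)\simeq\bfD(\Mod\La)$ sends $T$ to $\La$. For a Grothendieck category this is equivalent to the definition in \cite{KK}. In that case $g\le 2d+t$ by \cite[Theorem~2]{KK}, and Goodbody \cite[Theorem~4.14]{Go} recently showed that $g<\infty$ implies $d<\infty$.

\begin{thm}\label{th:unbounded}
Let $\A$ be any abelian category and let $T\in\bfD(\A)$ be tilting.
\begin{enumerate}
\item If $d$ is finite, then $t$ is finite and $g\le2d+t$.
\item If $g$ is finite, then $t$ is finite. Moreover, $d\le2g+t$ when $\La$ is an Artin algebra or $\A$ has exact coproducts, and $d$ is finite when $\A$ has exact products.
\end{enumerate}
\end{thm}

The last theorem shows that the bounds are optimal. It also shows that the question of Keller and Krause has a negative answer in the first setting, so that passing to the weak dimension is unavoidable.

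\begin{thm}\label{th:optimal}
Consider tilting objects $T\in\bfD^b(\A)$, with $d$ finite.
\begin{enumerate}
\item A triple $(d,w,t)$ of non-negative integers occurs if and only if either $d=w=0$, or $d,w\ge1$ and $\max(d,w)\le2\min(d,w)+t$. Each such triple occurs with $\A=\mod\Ga$ for a finite dimensional algebra $\Ga$, and then $g=w$.
\item For all $d\ge1$ and $t,n\ge0$, there is an example with $\A$ $\aleph_n$-noetherian and $g=2d+t+n+1$. For all $d,t\ge0$, there is an example with $g=\infty$.
\item If $\A$ is noetherian, and $d=0$ or $(d,t)=(1,0)$, then $\La$ is right coherent. For every other pair $(d,t)$, there is an example with $\A=\mod\Ga$ for a right artinian ring $\Ga$, and with $\La$ not right coherent.
\end{enumerate}
\end{thm}

For Theorem~\ref{th:unbounded} we compare two t-structures, following \cite{GR,KK}. Brutal truncations take the place of the injective resolutions and derived limits used in \cite{KK}. The first inequalities of Theorem~\ref{th:bounded} are proved directly, by truncating perfect complexes over $\La$ with respect to the t-structure of $\A$. An embedding of $\A$ into a Grothendieck category is needed only for the bound on $g$.

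\section*{t-structures and global dimension}

Let $\A$ be an abelian category. Write $\D^{\le n}$ and $\D^{\ge n}$ for the full subcategories of $\bfD(\A)$ given by the complexes with cohomology in the indicated degrees. Then $\D^{\le n}$ is the left orthogonal of $\D^{>n}$, and $\D^{>n}$ is the right orthogonal of $\D^{\le n}$. So the former is closed under existing coproducts and the latter under existing products.

For a complex $X$, let $Z^nX$ be the kernel of $X^n\to X^{n+1}$ and $C^nX$ the cokernel of $X^{n-1}\to X^n$. The chain maps
\[\Si^{-n}Z^nX\lto X\lto\Si^{-n}C^nX\]
induce an epimorphism and a monomorphism on $H^n$, respectively.

The next lemma is in \cite{KK} for Grothendieck categories, with $d+2$ in place of $d$. Chen, Lin and Zhou \cite[\S3]{CLZ} prove it when there are enough projectives or enough injectives, and they ask whether such an assumption is needed. For the hereditary case see \cite[Theorem~A.1]{PS}.

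\begin{lem}\label{le:vanishing}
Suppose that $\A$ has finite global dimension $d$. Then $\Hom(X,Y)=0$ for all $X\in\D^{\ge0}$ and $Y\in\D^{<-d}$.
\end{lem}

\begin{proof}
We may assume that $Y^i=0$ for $i\ge-d$. After replacing $X$ by a quasi-isomorphic complex, a given morphism $X\to Y$ is a chain map. It factors through the quotient complex $\cdots\to X^{-1}\to X^0\to0$, which is quasi-isomorphic to the object $A=C^0X$ of $\A$.

Next represent $A\to Y$ by a chain map $A\to Y'$, with $Y'$ quasi-isomorphic to $Y$. This factors through the subcomplex $0\to Y'^{\,-d-1}\to Y'^{\,-d}\to\cdots$, which is quasi-isomorphic to $\Si^{d+1}B$ for $B=Z^{-d-1}Y'$. Hence the given morphism factors through an element of $\Ext^{d+1}(A,B)=0$.
\end{proof}

\begin{lem}\label{le:zero-diff}
Suppose that $\bfD(\A)$ has countable products and coproducts. For a complex $X$ with zero differential, consider the canonical morphisms in $\bfD(\A)$
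\[\coprod_n\Si^{-n}X^n\xrightarrow{\ \alpha\ }X\xrightarrow{\ \beta\ }\prod_n\Si^{-n}X^n.\]
\begin{enumerate}
\item If $X$ is bounded above or $\A$ has finite global dimension, then $\alpha$ is invertible. If $X$ is bounded below, then $\beta$ is invertible.
\item There is a complex $X'$ with zero differential and a degreewise epimorphism $X'\to X$ that factors through $\alpha$ in $\bfD(\A)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $i$ and let $m$ be large. The coproduct of the terms with $n<-m$ lies in $\D^{<-m}$. Let $Y$ be the coproduct of the terms with $n>m$. It is zero if $X$ is bounded above. If $d$ is finite, then $Y\to\Si^{-j}C^jY$ vanishes for $j\le m-d$ by Lemma~\ref{le:vanishing}, so $Y\in\D^{>m-d}$. In both cases only the finitely many terms with $|n|\le m$ contribute to $H^i$, and $H^i\alpha$ is invertible. The argument for $\beta$ is dual.

(2) Represent the morphism from $X$ to the cone of $\alpha$ by a chain map $f\colon X\to Y$. It vanishes in $\bfD(\A)$ on each summand $\Si^{-n}X^n$, so $f^n$ lands in the image of $Y^{n-1}\to Y^n$. Hence the projection from $X'^{\,n}=X^n\times_{Y^n}Y^{n-1}$ to $X^n$ is an epimorphism. The projections $X'^{\,n}\to Y^{n-1}$ form a null homotopy of the composite $X'\to X\to Y$.
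\end{proof}

\section*{Tilting for $\bfD(\A)$}

Let $T\in\bfD(\A)$ be tilting, and identify $\bfD(\A)$ with $\bfD(\Mod\La)$. Then $\bfD(\A)$ has products and coproducts, and $T$ is compact. We keep the notation $H^i$, $\D^{\le n}$, $\D^{\ge n}$ for $\A$. For $\Mod\La$ we write $H^i_\La=\Hom(T,\Si^i-)$, $\D_\La^{\le n}$, $\D_\La^{\ge n}$.

\begin{lem}\label{le:T-bounded}
If $d$ or $g$ is finite, then $T$ belongs to $\bfD^b(\A)$.
\end{lem}

\begin{proof}
The objects $C^nT$ with $n\le0$ form a complex $X$ with zero differential, and $T\to X$ induces a monomorphism on $H^n$ for $n\le0$. By Lemma~\ref{le:zero-diff} and compactness, this morphism factors through a finite sum of terms of $X$. Thus $H^nT=0$ for $n\ll0$. If $d$ is finite, the same argument applies to the complex formed by all $C^nT$, and we are done.

Now let $g$ be finite. Let $X_0$ be the complex with zero differential formed by the $Z^nT$ with $n\ge0$. Repeated use of Lemma~\ref{le:zero-diff} gives degreewise epimorphisms
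\[X_{g+1}\lto\cdots\lto X_1\lto X_0\]
between complexes with zero differential in non-negative degrees, such that each $X_{r+1}\to X_r$ factors through $\coprod_n\Si^{-n}X_r^n$. Each of these complexes is the product of its terms. So for every $j$ the map
\[\prod_nH^j_\La(\Si^{-n}X^n_{r+1})\lto\prod_nH^j_\La(\Si^{-n}X^n_r)\]
takes values in the direct sum, and almost all of its components vanish. Therefore, for $n\gg0$, the $g+1$ morphisms $\Si^{-n}X^n_{r+1}\to\Si^{-n}X^n_r$ are annihilated by $H^0_\La,\dots,H^g_\La$.

Fix such an $n$ and an injective resolution $E^0\to\cdots\to E^g$ of the module $\La$. Let $E^{\ge r}$ be its subcomplex of terms in degrees at least $r$. A morphism into $\Si^{-r}E^r$ is determined by its effect on $H^r_\La$. Hence any morphism $\Si^{-n}X^n_r\to E^{\ge r}$ lifts to $E^{\ge r+1}$ after composition with $\Si^{-n}X^n_{r+1}\to\Si^{-n}X^n_r$. Since $E^{\ge0}\cong T$ and $E^{\ge g+1}=0$, the composite
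\[\Si^{-n}X^n_{g+1}\lto\Si^{-n}Z^nT\lto T\]
is zero. It induces an epimorphism on $H^n$, so $H^nT=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unbounded}]
By Lemma~\ref{le:T-bounded} we may assume $T\in\D^{\ge-t}\cap\D^{\le0}$. Then $\D^{\ge0}\subseteq\D_\La^{\ge0}$, and taking left orthogonals gives $\D_\La^{\le0}\subseteq\D^{\le0}$.

(1) Lemma~\ref{le:vanishing} yields $\D^{\le0}\subseteq\D_\La^{\le d+t}$, and taking right orthogonals gives $\D_\La^{\ge0}\subseteq\D^{\ge-d-t}$. So every $\La$-module lies in $\D^{\ge-d-t}\cap\D^{\le0}$. A second application of Lemma~\ref{le:vanishing} shows that $\Ext^i_\La(-,-)=0$ for $i>2d+t$.

(2) Put $p=\pdim T$. If $p$ is finite, then $\A\subseteq\D_\La^{\ge0}\cap\D_\La^{\le p}$, and Lemma~\ref{le:vanishing} for $\Mod\La$ gives $d\le p+g$. It remains to bound $p$.

If $\A$ has exact coproducts, then coproducts in $\bfD(\A)$ are formed degreewise. If $\La$ is an Artin algebra, then each free module $\La^{(I)}$ is a direct summand of $\La^I$. In either case all projective $\La$-modules lie in $\D^{\ge-t}$, so all $\La$-modules lie in $\D^{\ge-g-t}$. Let $X\in\A$ with $H^j_\La X\neq0$. There is a non-zero morphism $X\to\Si^{-j}E$ for some injective module $E$, and this forces $j\le g+t$. Thus $p\le g+t$.

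Finally, suppose that $\A$ has exact products, and let $X_0,X_1,\dots$ be objects of $\A$. The complex with zero differential having $X_n$ in degree $-n$ is the product of the $\Si^nX_n$. By Lemma~\ref{le:zero-diff} it is also their coproduct. Since $T$ is compact, $\Hom(T,\Si^nX_n)=0$ for almost all $n$. The $X_n$ were arbitrary, so $p$ is finite.
\end{proof}

\section*{Tilting for $\bfD^b(\A)$}

Let $\A$ be essentially small and $T\in\bfD^b(\A)$ tilting. There is a triangle equivalence $\bfK^b(\proj\La)\iso\bfD^b(\A)$ sending $\La$ to $T$; see \cite{KV,KK}. We use it to view objects of $\bfD^b(\A)$ as perfect complexes. The symbols $\D^{\le n}$, $\D^{\ge n}$ and the truncations $\tau$ now refer to the canonical t-structure of $\bfD^b(\A)$. Shift $T$ so that its cohomology lies in degrees $[-t,0]$, and put
\[p=\pdim T,\qquad q=\idim T.\]
Both are non-negative since $H^0T\neq0$.

Let $\K^{\le a}$ and $\K^{\ge a}$ consist of the objects isomorphic to a bounded complex of finitely generated projectives concentrated in the indicated degrees. An epimorphism onto a projective module splits. Applying this to a perfect complex $P$ and to its dual $P^*=\Hom_\La(P,\La)$ gives
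\begin{align*}
P\in\K^{\le a}&\iff\Hom(T,\Si^iP)=0\text{ for all }i>a,\\
P\in\K^{\ge-b}&\iff\Hom(P,\Si^iT)=0\text{ for all }i>b.
\end{align*}
When both conditions hold, $P$ is isomorphic to a complex in degrees $[-b,a]$.

\begin{lem}\label{le:lower}
We have $d\le p+q$ and $w\le p+q$.
\end{lem}

\begin{proof}
We may assume that $p$ and $q$ are finite. Then $\A\subseteq\K^{\ge-q}\cap\K^{\le p}$. Hence $\Hom(X,\Si^iY)=0$ for $X,Y\in\A$ and $i>p+q$. Closing under shifts and extensions, we also obtain
\[\D^{\le0}\subseteq\K^{\le p}\qquad\text{and}\qquad\D^{\ge0}\subseteq\K^{\ge-q}.\]

Let $M$ be a right and $N$ a left $\La$-module. A free resolution of $M$ is the directed union of its subcomplexes spanned by finitely many basis elements. So each $x\in\Tor_i^\La(M,N)$ comes from $H^{-i}(P\otimes_\La N)$, for some perfect complex $P$ and some morphism $P\to M$ in $\bfD(\Mod\La)$. The object $\tau_{<-p}P$ lies in $\K^{\le-1}$, so it has no non-zero morphism to $M$. Thus $P\to M$ factors through $Q=\tau_{\ge-p}P$, which lies in $\K^{\ge-p-q}$. For $i>p+q$ we have $H^{-i}(Q\otimes_\La N)=0$, and therefore $x=0$.
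\end{proof}

\begin{lem}\label{le:upper}
We have $p\le\min(d,w)+t$ and $q\le\min(d,w)$.
\end{lem}

\begin{proof}
Lemma~\ref{le:vanishing} gives $p\le d+t$ and $q\le d$. Now let $w$ be finite. Consider a perfect complex $P$ of right or left $\La$-modules that is exact in degrees less than $a$. Then $C^{a-w}P$ is a $w$th syzygy of $C^aP$. It is flat and finitely presented, hence projective. So $P$ is homotopy equivalent to a perfect complex in degrees at least $a-w$.

Let $P$ correspond to $X\in\A$. Its cohomology in degree $i$ is $\Hom(T,\Si^iX)$, which vanishes for $i<0$. Thus $P\in\K^{\ge-w}$, and $q\le w$ follows. The cohomology of $P^*$ in degree $i$ is $\Hom(X,\Si^iT)$, which vanishes for $i<-t$. Thus $P^*$ can be taken in degrees at least $-t-w$. This means $P\in\K^{\le w+t}$, so $p\le w+t$.
\end{proof}

To bound $g$ we use the Grothendieck category $\bar\A$ of ind-objects of $\A$. It contains $\A$ as an exact abelian subcategory whose objects form a set of generators. The following lemma adapts Osofsky's induction on cardinals \cite{Os} to complexes.

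\begin{lem}\label{le:cardinal}
Let $\A$ be $\aleph_n$-noetherian, let $I$ be a complex of injective objects of $\bar\A$, and let $a\le b$. Suppose that $H^i\Hom(X,I)=0$ for all $X\in\A$ and $i\notin[a,b]$. Then $I$ is homotopy equivalent to a complex in degrees $[a,b+n+1]$.
\end{lem}

\begin{proof}
For $m\ge0$, let $\X_m$ be the class of $Y\in\bar\A$ with $H^i\Hom(Y,I)=0$ for all $i\notin[a,b+m]$. The condition says that, for these $i$, every morphism $f\colon Y\to Z^iI$ lifts to $I^{i-1}$.

The class $\X_m$ is closed under transfinite extensions. To see this, it suffices to extend a lift of $f$ from a subobject $Y'\subseteq Y$ with $Y/Y'\in\X_m$ to a lift on $Y$. Extend it first to any morphism $h\colon Y\to I^{i-1}$. Then $f-\partial h$ factors through $Y/Y'$, where it has a lift, and we add this lift to $h$.

We claim that $X/U\in\X_{m+1}$ whenever $X\in\A$ and $U\subseteq X$ is a sum of at most $\aleph_m$ subobjects lying in $\A$. For $m=-1$ this is the hypothesis. For $m\ge0$, write $U=\sum_{\mu<\omega_m}X_\mu$ and put $U_\nu=\sum_{\mu<\nu}X_\mu$. Then
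\[U_{\nu+1}/U_\nu\cong X_\nu/(X_\nu\cap U_\nu).\]
Here $X_\nu\cap U_\nu$ is the directed union of the intersections of $X_\nu$ with finite sums of the $X_\mu$, $\mu<\nu$. These lie in $\A$, and there are at most $\aleph_{m-1}$ of them. By induction $U_{\nu+1}/U_\nu\in\X_m$, and so $U\in\X_m$. The claim now follows from the exact sequence
\[H^{i-1}\Hom(U,I)\lto H^i\Hom(X/U,I)\lto H^i\Hom(X,I).\]

Every object of $\bar\A$ is a transfinite extension of objects $X/U$ with $X\in\A$. By assumption, each such $U$ is a sum of at most $\aleph_n$ subobjects lying in $\A$. Hence $\X_{n+1}=\bar\A$. Taking $Y=Z^iI$ shows that $I^{i-1}\to Z^iI$ is a split epimorphism for all $i\notin[a,b+n+1]$. In particular $Z^{a-1}I$ is injective, and so is the image $B\cong I^{a-1}/Z^{a-1}I$ of $I^{a-1}\to I^a$. Thus
\[\cdots\to I^{a-2}\to I^{a-1}\to B\to0\qquad\text{and}\qquad0\to Z^{c+1}I\to I^{c+1}\to I^{c+2}\to\cdots,\]
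with $c=b+n+1$, split off from $I$ as contractible summands. What remains lies in degrees $[a,c]$.
\end{proof}

We need one result from the literature \cite[Theorem~4.9]{Kr}. For any essentially small abelian category $\A$, the homotopy category $\bfK(\Inj\bar\A)$ of complexes of injectives is compactly generated, and taking injective resolutions $X\mapsto\bfi X$ identifies $\bfD^b(\A)$ with its subcategory of compact objects.

\begin{proof}[Proof of Theorem~\ref{th:bounded}]
The first two inequalities follow from Lemmas~\ref{le:lower} and \ref{le:upper}. If $w$ is finite, then each module in $\pcoh\La$ has a finitely presented flat syzygy, hence a finite resolution by finitely generated projectives. So $\bfK^b(\proj\La)\to\bfD^b(\pcoh\La)$ is an equivalence.

Now let $\A$ be $\aleph_n$-noetherian, with $p$ and $q$ finite. The object $\bfi T$ is a compact generator of the algebraic triangulated category $\bfK(\Inj\bar\A)$, and it has no self-extensions in non-zero degrees. By \cite{Ke} there is a triangle equivalence $\bfD(\Mod\La)\iso\bfK(\Inj\bar\A)$ sending $\La$ to $\bfi T$. Let $I_M$ be the image of a module $M$. Then $\Hom(\bfi T,\Si^iI_M)=0$ for $i\neq0$. Each $X\in\A$ is a finite extension of objects $\Si^{-j}T'$ with $T'\in\add T$ and $j\in[-q,p]$. Therefore
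\[H^i\Hom(X,I_M)\cong\Hom(\bfi X,\Si^iI_M)=0\qquad\text{for }i\notin[-p,q].\]
By Lemma~\ref{le:cardinal}, we may take $I_M$ in degrees $[-p,q+n+1]$. For modules $M,N$ it follows that
\[\Ext^i_\La(M,N)\cong\Hom(I_M,\Si^iI_N)=0\qquad\text{for }i>p+q+n+1.\qedhere\]
\end{proof}

\section*{Optimality and coherence}

Fix a field $k$. Call a triple $(d,w,t)$ \emph{realisable} if it comes from a tilting object in $\bfD^b(\mod\Ga)$, where $\Ga$ and $\La$ are finite dimensional $k$-algebras whose simple modules have endomorphism ring $k$. Realisable triples are closed under addition. Indeed, the tensor product over $k$ of two tilting complexes is tilting, and all three numbers add by the K\"unneth formula.

\begin{lem}\label{le:typeA}
For each $t\ge0$, the triples $(1,t+2,t)$ and $(t+2,1,t)$ are realisable.
\end{lem}

\begin{proof}
Put $m=t+3$, and let $\mod\Ga$ be the category of finite dimensional representations of $1\to2\to\cdots\to m$. Let $S_1,\dots,S_m$ be the simple objects and $F$ the indecomposable projective-injective object. It has top $S_1$ and socle $S_m$. Consider
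\[T=S_m\oplus F\oplus S_1\oplus\Si S_2\oplus\cdots\oplus\Si^{t}S_{m-2}.\]
We have $\Ext^1(S_i,S_j)\neq0$ only for $j=i+1$, and $S_{m-1}$ has been left out. So $\Hom(T,\Si^iT)=0$ for $i\neq0$. The missing simple object occurs exactly once in $F$, so $T$ is tilting. The morphisms between distinct summands are given by a one-dimensional space from each summand to the next. Thus $\La$ is the path algebra of a linear quiver with $m$ vertices modulo the square of its radical. Its global dimension is $m-1=t+2$.

Let $D$ be the $k$-dual. The complex $\RHom(T,D\Ga)$ is tilting over $\La$, with endomorphism ring $\Ga$. Its cohomology in degree $i$ is $DH^{-i}T$. This realises the second triple.
\end{proof}

Marks and Zvonareva \cite{MZ} express the preservation of coherence under a derived equivalence in terms of restricting a t-structure. Here are two small examples in which coherence is lost.

\begin{lem}\label{le:noncoherent}
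For $(d,t)=(2,0)$ and for $(d,t)=(1,1)$, there are a right artinian ring $\Ga$ and a tilting object in $\bfD^b(\mod\Ga)$ whose endomorphism ring is not right coherent.
\end{lem}

\begin{proof}
Let $K/k$ be a field extension of infinite degree. Let $\A$ be the category of diagrams
\[Y_1\lto Y_2\lto Y_3\longleftarrow Y_0\]
of the following kind. The part $Y_1\to Y_2\to Y_3$ is a complex of finite dimensional $K$-spaces, and $Y_0\to Y_3$ is a $k$-linear map from a finite dimensional $k$-space. This is a length category with simple objects $S_0,\dots,S_3$. It has projective objects $P_i$ with $\Hom(P_i,Y)=Y_i$, so it is of the form $\mod\Ga$ with $\Ga$ right artinian. We have $S_3=P_3$ and minimal projective resolutions
\[0\to P_3\to P_i\to S_i\to0\quad(i=0,2),\qquad0\to P_3\to P_2\to P_1\to S_1\to0.\]
Thus $d=2$.

Let $U=(0\to K\xrightarrow{1}K\hookleftarrow k)$, with resolution $0\to P_3\to P_0\oplus P_2\to U\to0$, and put
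\[T=P_1\oplus P_2\oplus S_1\oplus U.\]
For each of the four summands $Y$, the sequence $Y_1\to Y_2\to Y_3\to0$ is exact. So the resolutions give $\Ext^i(T,T)=0$ for $i>0$. They also show that $P_3$ and $P_0$ lie in the thick subcategory generated by $T$. Hence $T$ is tilting.

The module $\Hom(T,S_2)$ is the kernel of $\Hom(T,P_1)\to\Hom(T,S_1)$, a map between finitely generated projective $\La$-modules. We have
\[\Hom(P_1\oplus S_1,S_2)=0=\Hom(U,P_2).\]
So no non-zero morphism $U\to S_2$ factors through the other three summands of $T$. If $\Hom(T,S_2)$ were finitely generated over $\La$, then $\Hom(U,S_2)=K$ would be finitely generated over $\End(U)=k$. Hence $\La$ is not right coherent.

For the second example take the subcategory given by $Y_1=0$, which is hereditary with projective generator $P_0\oplus P_2\oplus P_3$. Put
\[T=S_0\oplus\Si P_2\oplus\Si S_2.\]
The objects $S_0,P_2,S_2$ generate the bounded derived category. Apart from their endomorphisms, the only non-zero Hom and Ext groups between them are $\Hom(P_2,S_2)=K$ and $\Ext^1(S_0,P_2)=K$. So $T$ is tilting. The kernel of $\Hom(T,\Si P_2)\to\Hom(T,\Si S_2)$ is $\Ext^1(S_0,P_2)=K$, on which $\La$ acts through $\End(S_0)=k$. This kernel is not finitely generated.
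\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:optimal}]
(1) If $d=0$, then each morphism $f$ in $\bfD^b(\A)$ satisfies $f=ff'f$ for some $f'$. So $\La$ is von Neumann regular, that is, $w=0$. If $w=0$, then $\proj\La$ is abelian of global dimension zero, and the morphisms in $\bfK^b(\proj\La)$ have the same property. So all epimorphisms in $\A$ split, and $d=0$. Together with Theorem~\ref{th:bounded}, this shows that the conditions are necessary.

The triple $(1,1,0)$ is realised by $T=\Ga$ for $\Ga$ as in Lemma~\ref{le:typeA}. The triple $(0,0,s)$ is realised over $k\times k$ by shifting one simple module $s$ times. Let $1\le d\le w\le2d+t$. If $w\le2d$, then
\[(d,w,t)=(w-d)(1,2,0)+(2d-w)(1,1,0)+(0,0,t).\]
If $w=2d+s$ with $0<s\le t$, then
\[(d,w,t)=(1,s+2,s)+(d-1)(1,2,0)+(0,0,t-s).\]
So the triple is realisable by Lemma~\ref{le:typeA}. For $d\ge w$, exchange the first two entries throughout.

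(2) Take $k=\mathbb F_2$, and let $B$ be a free Boolean ring. By Pierce's theorem \cite{Pi}, its global dimension is $n+1$ when there are $\aleph_n$ generators, and infinite when there are $\aleph_\omega$ generators.

Let $\Delta$ be a finite dimensional algebra. For $S,S'\in\mod\Delta$ and arbitrary $B$-modules $M,M'$, we have
\[\Ext^*_{\Delta\otimes B}(S\otimes M,S'\otimes M')\cong\Ext^*_\Delta(S,S')\otimes\Ext^*_B(M,M'),\]
because $S$ has a resolution by finite dimensional projectives. So the global dimension of $\Delta\otimes B$ is at least the sum of those of $\Delta$ and $B$.

Let $\Ga$, $T$, $\La$ realise a triple $(d,w,t)$. The ring $B$ is the directed union of its finite subrings $B'\cong k^r$, and it is flat over each of them. Every finitely presented module over $\Ga\otimes B$ is induced from some $\Ga\otimes B'\cong\Ga^r$. It therefore has a resolution of length at most $d$ by finitely generated projectives. Hence $\A=\mod(\Ga\otimes B)$ is abelian, and its global dimension is exactly $d$ by the formula above. The complex $T\otimes B$ is tilting in $\bfD^b(\A)$. It has the same $t$, and its endomorphism ring is $\La\otimes B$.

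With $\aleph_\omega$ generators, this ring has infinite global dimension. With $\aleph_n$ generators, each object of $\A$ has at most $\aleph_n$ subobjects in $\A$, so $\A$ is $\aleph_n$-noetherian. For $w=2d+t$, the global dimension of $\La\otimes B$ is then at least $2d+t+n+1$. Equality holds by Theorem~\ref{th:bounded}.

(3) If $d=0$, then $\La$ is von Neumann regular and hence coherent. For $(d,t)=(1,0)$ we may assume $T\in\A$, and we use the torsion pair of classical tilting theory; cf.\ \cite{HRS,SKT}. The objects $Y\in\A$ with $\Ext^1(T,Y)=0$ form a class that contains $T$ and is closed under quotients and extensions. Given $X\in\A$, choose a subobject $X'$ that is maximal in this class. Then $\Hom(T,X/X')=0$, so $\Hom(T,X)=\Hom(T,X')$.

The highest non-zero cohomology module of a perfect complex is finitely generated. Applied to $X'$ and $X$, this shows that $\Hom(T,X)$ and $\Ext^1(T,X)$ are finitely generated. Every object of $\bfD^b(\A)$ is a finite sum of shifted objects of $\A$. Hence all perfect complexes have finitely generated cohomology, and $\La$ is right coherent.

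Any other pair satisfies $d,t\ge1$ or $d\ge2$. Take the product of the corresponding example from Lemma~\ref{le:noncoherent} with one realising $(d,d,t)$, placing the cohomology of both tilting objects in degrees $[-t,0]$.
\end{proof}

\section*{Concluding remarks}

For hereditary categories the generation condition can be dropped altogether.

\begin{rem}
Let $\A$ be essentially small and hereditary, and let $T\in\bfD^b(\A)$ satisfy $\Hom(T,\Si^iT)=0$ for $i\neq0$. The thick subcategory generated by $T$ is equivalent to $\bfD^b(\W)$ for an extension closed exact abelian subcategory $\W\subseteq\A$, which is again hereditary; cf.\ \cite{Br}. Theorem~\ref{th:bounded} for $\W$ gives $w\le t+2$. It gives $g\le t+2$ when $\A$ is noetherian or Hom-finite over a field. Keller and Krause note that the proof of finite global dimension in \cite[Theorem~6.1]{Le} seems incomplete. For Hom-finite categories, this argument proves the finiteness with any notion of generation.
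\end{rem}

In the noetherian case, the difference between $g$ and $w$ has a bound that does not involve $t$.

\begin{rem}
Let $\A$ be noetherian with $d$ finite, and let $T\in\bfD^b(\A)$ be tilting. Then $g\le w+d$. Indeed, $\bar\A$ has global dimension $d$, and $\bfD(\bar\A)\simeq\bfD(\Mod\La)$ has $\bfD^b(\A)$ as its subcategory of compact objects \cite{KK}. A projective resolution of a flat module is made of pure exact sequences. Their connecting morphisms vanish on compact objects, so they induce zero on cohomology in $\bar\A$. Every object of $\bfD(\bar\A)$ is an iterated extension of $d+1$ complexes of injectives with zero differential. Hence a composite of $d+1$ morphisms that induce zero on cohomology is zero. It follows that flat modules have projective dimension at most $d$.
\end{rem}

One question about the second setting remains.

\begin{rem}
The algebras in Theorem~\ref{th:optimal}(1), taken with $\A=\Mod\Ga$, show that both bounds in Theorem~\ref{th:unbounded} are optimal. We do not know whether $g<\infty$ implies $d<\infty$ when $\La$ is an arbitrary ring and neither products nor coproducts in $\A$ are exact. By the proof of Theorem~\ref{th:unbounded}, it would suffice to show that the coproducts of copies of $T$ are uniformly bounded below.
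\end{rem}

\end{document}
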